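\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\Br}{\mathcal A}
\newcommand{\Po}{\mathcal P}
\newcommand{\KK}{\mathcal K}

\begin{document}

\title[Painlev\'e 2 and the topological type property]
{A short proof of the topological type property for the Painlev\'e $2$ Lax pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaki and Marchal proved that the Jimbo-Miwa and Harnad-Tracy-Widom Lax pairs of the Painlev\'e $2$ equation are of topological type for every non-zero monodromy parameter, so that the topological recursion computes their determinantal correlation functions and their tau-functions. We give a shorter proof of this theorem. A single induction on the power of $\hbar$ shows that the coefficients of the correlation functions obey the Eynard-Orantin residue formula, before anything is known about which of them vanish. The parity and leading order properties are then read off from this formula and need no proofs of their own. The treatment of the correlation functions, loop equations included, is self-contained. The tau-function is obtained from the usual variation formula.
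\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Berg\`ere and Eynard \cite{BE} attached to any $2\times2$ rational differential system a sequence of correlation functions $W_n$, given by determinantal formulas, which solve the loop equations of Hermitian matrix models. When the system contains a small parameter $\hbar$, one would like to compute the expansion of $W_n$ by the topological recursion of Eynard and Orantin \cite{EO}. By the reconstruction theorem of \cite{BE,BBE}, this is possible if the system has the \emph{topological type} (TT) property, which prescribes the parity of $W_n$ in $\hbar$, its leading order and the location of its poles. For Painlev\'e systems the main results are the following.
\begin{itemize}
\item Borot and Eynard \cite{BoE} studied Painlev\'e $2$ with vanishing monodromy, and Berg\`ere, Borot and Eynard \cite{BBE} studied the $(p,q)$ models, which include Painlev\'e $1$.
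\item Iwaki and Marchal \cite{IM} proved the TT property for the Jimbo-Miwa (JM) and Harnad-Tracy-Widom (HTW) Lax pairs of
\begin{equation}\label{P2}
\hbar^2\ddot q=2q^3+tq-\theta+\frac{\hbar}{2},\qquad \theta\neq0 .
\end{equation}
They found a gap in the earlier treatment of the leading order by insertion operators, and replaced it by an argument based on the loop equations.
\item Their theorem was extended to the six Painlev\'e equations \cite{IMS}, to systems of higher rank \cite{BEM1} and to general $\mathfrak{sl}_2$ isomonodromic systems \cite{MO}. A recent version of the leading order argument is in \cite[Appendix A]{BBKN}.
\end{itemize}

The proofs of the theorem of \cite{IM} that we know verify the three conditions in turn and then apply the reconstruction theorem. The poles are controlled by the time equation of the Lax pair. For the parity, one determines how $\hbar\mapsto-\hbar$ acts on the Painlev\'e transcendent, and finds for each Lax pair a matrix conjugating this action to transposition. The leading order is obtained by two nested inductions on the loop equations.

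We show that the last two steps can be omitted. The loop equations determine the coefficient of $\hbar^k$ in $W_n$ from coefficients of lower powers of $\hbar$, whether or not the expansion is topological. If we solve them in this form, we get the Eynard-Orantin formula with a ``genus'' $g=(k+2-n)/2$ which is allowed to be negative or a half-integer. The only initial datum has genus $0$, so these values are never reached. The absence of negative genera is the leading order property, and the absence of half-integer genera is the parity property.

The tools we use have earlier sources. The use of the time equation to control poles comes from \cite{BBE,IM}. The loop equations on two sheets, and their proof by cutting cycles, are in \cite[Section 2]{BBE}. We arrange that proof around the matrices $N_I$ below, in the spirit of \cite{BEM2}. Solving loop equations by the Cauchy formula is the standard method of \cite{EO,BEO}, and recursions involving all powers of the small parameter are familiar from $\beta$-ensembles \cite{CE,BG}. Our contribution is to run this recursion first and to deduce the TT property from it.

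\section{Summary of the main results}

\begin{itemize}
\item We prove the main theorem of \cite{IM} for both Lax pairs at once and for all $\theta\ne0$ (Theorem \ref{Main}). The TT property and the identification with the Eynard-Orantin differentials come out of the same recursion (Section \ref{SecProof}). The reconstruction theorem is not used.
\item The recursion needs two inputs, which are the pole structure of a projector and the loop equations. We prove each by a short computation (Appendices \ref{AppPole} and \ref{AppLoop}).
\item We identify the tau-functions with the generating series of the symplectic invariants (Appendix \ref{AppTau}). The general variation formula of \cite{EO}, used at this point, is the only outside result in the proof of Theorem \ref{Main}. We also recover the integration constants found in \cite{IM} (Theorem \ref{Const}).
\end{itemize}

\section{The Jimbo-Miwa and Harnad-Tracy-Widom Lax pairs}

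\subsection{Hamiltonian system, Lax pairs and tau-functions}

Fix $\theta\neq0$. Equation \eqref{P2} is equivalent to
\begin{equation}\label{Ham}
\hbar\dot q=p+q^2+\frac t2,\qquad \hbar\dot p=-2qp-\theta .
\end{equation}
We consider a formal solution $q=\sum_{k\ge0}q_k(t)\hbar^k$, $p=\sum_{k\ge0}p_k(t)\hbar^k$. Its leading terms satisfy
\begin{equation}\label{lead}
p_0+q_0^2+\frac t2=0,\qquad 2q_0p_0=-\theta ,
\end{equation}
so $q_0$ and $p_0$ do not vanish. As in \cite{IM}, $q_0$ is any branch of $2q_0^3+tq_0=\theta$, and $t$ varies in a disc free of turning points, that is, on which $4q_0^3+\theta\ne0$. The higher coefficients are then determined by \eqref{Ham} and are holomorphic in $t$.

The system \eqref{Ham} is the compatibility condition of
\begin{equation}\label{Lax}
\hbar\,\partial_x\Psi=\DD\Psi,\qquad \hbar\,\partial_t\Psi=\RR\Psi
\end{equation}
for each of the following pairs \cite{JM,HTW}, written in the gauge of \cite{IM}:
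\begin{align*}
\text{JM:}\quad
\DD&=\begin{pmatrix}x^2+p+\frac t2&x-q\\-2(xp+qp+\theta)&-x^2-p-\frac t2\end{pmatrix},&
\RR&=\begin{pmatrix}\frac{x+q}2&\frac12\\-p&-\frac{x+q}2\end{pmatrix},\\[.4em]
\text{HTW:}\quad
\DD&=\begin{pmatrix}-q+\frac{\theta}{2x}&x-p-2q^2-t\\ \frac12+\frac p{2x}&q-\frac\theta{2x}\end{pmatrix},&
\RR&=\begin{pmatrix}q&-x\\-\frac12&-q\end{pmatrix}.
\end{align*}
For a matrix $A$ we write $A^{(k)}$ for its coefficient of $\hbar^k$. The Hamiltonian function
\[
\sigma=\frac{p^2}2+\Bigl(q^2+\frac t2\Bigr)p+\theta q=\sum_{k\ge0}\sigma_k\hbar^k
\]
satisfies $\dot\sigma=p/2$, and it appears in the determinant of $\DD$:
\begin{equation}\label{detD}
-\det\DD=\begin{cases}
x^4+tx^2-2\theta x+\frac{t^2}4+2\sigma&\text{(JM)},\\[.3em]
\frac x2-\frac t2-\frac\sigma x+\frac{\theta^2}{4x^2}&\text{(HTW)}.
\end{cases}
\end{equation}
The tau-functions are defined, up to constant factors, by
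\begin{equation}\label{tau}
\hbar^2\frac d{dt}\ln\tau_{\rm JM}=\sigma,\qquad
\hbar^2\frac d{dt}\ln\tau_{\rm HTW}=\sigma+\frac{t^2}8 .
\end{equation}

\subsection{Spectral curves}

Both spectral curves $y^2=-\det\DD^{(0)}$ are rational. We treat them together with the following notation, where $\gamma^2=p_0/2=-\theta/(4q_0)$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
&\text{JM}&\text{HTW}\\\hline
x(z)&-q_0+\gamma(z+z^{-1})&2q_0^2(z^2-1)\\
\text{conjugate point }\bar z&z^{-1}&-z\\
s(z)&\frac\gamma2(z-z^{-1})&-q_0z\\
s^2&\frac14(x+q_0)^2-\gamma^2&\frac x2+q_0^2\\
c(x)&2&-1/x\\
\text{double zero }b&q_0&-p_0\\
\text{set }\Br\text{ of branch points}&\{1,-1\}&\{0\}\\
\text{set }\Po\text{ of poles of }y\,dx&\{0,\infty\}&\{1,-1,\infty\}
\end{array}
\]
We have $x(\bar z)=x(z)$ and $s(\bar z)=-s(z)$, and $\Br$ is the zero set of both $dx$ and $s$. Substituting \eqref{lead} in the Lax matrices gives
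\begin{equation}\label{DR}
(\RR^{(0)})^2=s^2\,\mathrm{Id},\qquad \DD^{(0)}=c(x)(x-b)\,\RR^{(0)} .
\end{equation}
The spectral curve is therefore parametrized by $x(z)$ and $y=c(x)(x-b)s$. Explicitly,
\begin{equation}\label{ydx}
y\,dx=\begin{cases}
\bigl(\frac\theta2+\gamma^3(z+z^{-1})\bigr)(z-z^{-1})^2\,\frac{dz}z&\text{(JM)},\\[.4em]
\bigl(4q_0^3-\frac{\theta}{z^2-1}\bigr)z^2\,dz&\text{(HTW)}.
\end{cases}
\end{equation}
Let $B(z_1,z_2)=dz_1dz_2/(z_1-z_2)^2$. We record two properties of the curves.
\begin{itemize}
\item[(C1)] \emph{The form $dx/y$ is holomorphic at the points of $\Br$.} Indeed, the zeros of \eqref{ydx} on $\Br$ are exactly double, because $4q_0^3+\theta\ne0$ and $\frac{\theta^2}4-4\gamma^6=\theta^2(4q_0^3+\theta)/(16q_0^3)$. In particular $b\notin x(\Br)$.
\item[(C2)] \emph{The forms $c(x)\,dx/y$ and $B(z,\bar z)/(y\,dx)$ are holomorphic at the points of $\Po$.} The first one is $dx/((x-b)s)$, and $b\neq0$. For the second, $B(z,\bar z)$ equals $-dz^2/(z^2-1)^2$ (JM) or $-dz^2/(4z^2)$ (HTW). Its only pole on $\Po$ is a double pole at $\infty$ in the HTW case, where $y\,dx$ has a pole of order $4$.
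\end{itemize}

\subsection{Topological recursion}

\begin{defn}[\cite{EO}]\label{DefTR}
The Eynard-Orantin differentials are $\omega^{(0)}_1=y\,dx$, $\omega_2^{(0)}=B$ and, for $2g-2+n>0$ and $|I|=n-1$,
\begin{multline}\label{TR}
\omega_n^{(g)}(z_0,z_I)=\sum_{r\in\Br}\Res_{z=r}\KK(z_0,z)\Bigl[\omega_{n+1}^{(g-1)}(z,\bar z,z_I)\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\J\sqcup J'=I}}
\omega^{(g_1)}_{1+|J|}(z,z_J)\,\omega^{(g_2)}_{1+|J'|}(\bar z,z_{J'})\Bigr].
\end{multline}
Here $\omega^{(-1)}_n=0$, the prime excludes the terms containing $\omega_1^{(0)}$, and
\[
\KK(z_0,z)=\frac{\int_{\bar z}^zB(z_0,\cdot)}{2\bigl(y(z)-y(\bar z)\bigr)dx(z)}
=\Bigl(\frac1{z_0-z}-\frac1{z_0-\bar z}\Bigr)\frac{dz_0}{4y(z)\,dx(z)} .
\]
\end{defn}

Let $\Phi$ be a primitive of $y\,dx$. At $\alpha\in\Po$, let $\zeta$ be the one of $x^{-1}$, $x^{-1/2}$, $x$ which is a local coordinate, and write
\begin{equation}\label{Phi}
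\Phi=V_\alpha+\nu_\alpha\ln\zeta-\mu_\alpha+h_\alpha,\qquad
V_\alpha\in\zeta^{-1}\mathbb C[\zeta^{-1}],\quad h_\alpha=O(\zeta),
\end{equation}
with $\nu_\alpha$ and $\mu_\alpha$ independent of $\zeta$. For $r\in\Br$, let $y'(r)$ be the limit of $y/\sqrt{x-x(r)}$ at $r$.

\begin{defn}[\cite{EO}]\label{DefF}
The symplectic invariants are
\begin{gather*}
F^{(0)}=-\frac12\sum_{\alpha\in\Po}\Bigl(\Res_{\alpha}V_\alpha\,y\,dx+\nu_\alpha\mu_\alpha\Bigr),\qquad
F^{(g)}=\frac1{2-2g}\sum_{r\in\Br}\Res_{r}\Phi\,\omega_1^{(g)}\quad(g\ge2),\\
F^{(1)}_{\rm JM}=-\frac1{24}\ln\bigl(\gamma^3y'(1)y'(-1)\bigr),\qquad
F^{(1)}_{\rm HTW}=-\frac1{24}\ln y'(0).
\end{gather*}
\end{defn}

\begin{rem}
We orient the kernel as in \cite{IKT}. The kernel of \cite{IM} is $-\KK$, which multiplies $\omega^{(g)}_n$ by $(-1)^n$ when $2g-2+n>0$. The quantities $\ln\tau$ and $F^{(g)}$, $g\ne1$, of \cite{IM} are the opposites of ours. With our choices, Theorem \ref{Main} holds without correcting signs for all $g$ and $n$.
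\end{rem}

\section{Determinantal formulas and topological type property}

\subsection{Determinantal formulas}

On a small open set of the spectral curve, where $x$ is a coordinate and $y\ne0,\infty$, take a formal WKB solution of \eqref{Lax}:
\[
\Psi=\Bigl(\sum_{k\ge0}\Psi^{(k)}(x,t)\hbar^k\Bigr)\diag\bigl(e^{\Phi/\hbar},e^{-\Phi/\hbar}\bigr),
\qquad \partial_x\Phi=y,\qquad\det\Psi=1 .
\]

\begin{defn}[\cite{BE}]
Let $K(x_1,x_2)=\bigl(\Psi(x_2)^{-1}\Psi(x_1)\bigr)_{11}/(x_1-x_2)$. The correlation functions are $W_1=(\Psi^{-1}\partial_x\Psi)_{11}$ and, for $n\ge2$,
\[
W_n(x_1,\dots,x_n)=-\frac{\delta_{n,2}}{(x_1-x_2)^2}
+(-1)^{n+1}\sum_{\pi:\ n\text{-cycles}}\ \prod_{i=1}^nK(x_i,x_{\pi(i)}).
\]
We also set $\widehat W_n=W_n+\delta_{n,2}/(x_1-x_2)^2$.
\end{defn}

The matrix $M=\Psi\diag(1,0)\Psi^{-1}$ is a power series in $\hbar$, and
\begin{equation}\label{M}
M^2=M,\qquad\Tr M=1,\qquad\hbar\,\partial_xM=[\DD,M],\qquad\hbar\,\partial_tM=[\RR,M].
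\end{equation}
Write $M_i$ for its value at the $i$-th point. Along a cycle, the numerators of $K$ multiply to the trace of the $M_i$ taken in the reverse order. Reversing the cycle multiplies the denominator by $(-1)^n$. Hence $\widehat W_1=\Tr(M\DD)/\hbar$ and
\begin{equation}\label{cyc}
\widehat W_n=-\sum_{(i_1\dots i_n)}
\frac{\Tr(M_{i_1}\cdots M_{i_n})}{(x_{i_1}-x_{i_2})(x_{i_2}-x_{i_3})\cdots(x_{i_n}-x_{i_1})}\qquad(n\ge2),
\end{equation}
where the sum is over the $(n-1)!$ cyclic orders. In particular $\widehat W_n$ is symmetric.

\subsection{Topological type property}

\begin{defn}[\cite{BE,BBE,IM}]
The system \eqref{Lax} is of topological type if the following hold for all $n\ge1$.
\begin{enumerate}
\item \emph{Parity property}: changing $\hbar$ into $-\hbar$ multiplies $W_n$ by $(-1)^n$.
\item \emph{Leading order property}: $W_n=O(\hbar^{n-2})$.
\item \emph{Pole property}: the coefficients of $W_n$ have no pole at the double zero $x=b$ of $y^2$.
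\end{enumerate}
Conditions (1) and (2) together say that $W_n=\sum_{g\ge0}\hbar^{2g-2+n}W_n^{(g)}$.
\end{defn}

\begin{thm}[Iwaki-Marchal]\label{Main}
Let $\theta\neq0$. The following hold for both the JM pair and the HTW pair.
\begin{itemize}
\item[(i)] The system \eqref{Lax} is of topological type.
\item[(ii)] For all $g\ge0$ and $n\ge1$, with $x_i=x(z_i)$,
\[
\Bigl(W_n^{(g)}(x_1,\dots,x_n)+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}\Bigr)dx_1\cdots dx_n
=\omega_n^{(g)}(z_1,\dots,z_n).
\]
\item[(iii)] The series $\ln\tau=\sum_{g\ge0}\hbar^{2g-2}F^{(g)}$ satisfies \eqref{tau}.
\end{itemize}
\end{thm}

Parts (i) and (ii) are proved in Section \ref{SecProof}, and part (iii) in Appendix \ref{AppTau}. By (iii), $F^{(g)}$ is a primitive of $\sigma_{2g}$ for $g\geq1$. The next result, also due to \cite{IM}, says which primitive it is. We prove it in Appendix \ref{AppConst}.

\begin{thm}\label{Const}
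Let $g\ge2$ and $t\to\infty$. Then $F^{(g)}_{\rm JM}\to0$ on the branch $q_0\to0$, and $F^{(g)}_{\rm HTW}\to0$ on the two branches $q_0\to\infty$. Moreover, with $B_{2g}$ the Bernoulli number,
\[
F^{(g)}_{\rm JM}-F^{(g)}_{\rm HTW}=\frac{B_{2g}}{2g(2g-2)\,\theta^{2g-2}}\qquad\text{for all }t.
\]
\end{thm}

\subsection{The projector and the loop equations}

The next two propositions are the inputs of the proof. They are established in Appendices \ref{AppPole} and \ref{AppLoop}.

\begin{prop}\label{PropM}
The matrices $M^{(k)}$ are rational in $z$, with poles only on $\Br$ and at the poles of $x$. Moreover $M(\bar z)=\mathrm{Id}-M(z)$, and
\begin{equation}\label{Berg}
\Tr\bigl(M^{(0)}(z_1)M^{(0)}(z_2)\bigr)\frac{dx_1dx_2}{(x_1-x_2)^2}=B(z_1,z_2).
\end{equation}
\end{prop}

From now on we regard the coefficients of $\widehat W_n$ as rational functions of $z_1,\dots,z_n\in\mathbb P^1$, so each variable may lie on either sheet. Put $N_\emptyset(x)=\DD(x)/\hbar$ and, for $|I|=m\ge1$,
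\[
N_I(x)=-\sum_{(i_1,\dots,i_m)}\frac{M_{i_1}\cdots M_{i_m}}{(x-x_{i_1})(x_{i_1}-x_{i_2})\cdots(x_{i_m}-x)},
\]
where the sum is over the $m!$ orderings of $I$. Starting each cycle of \eqref{cyc} at $z$, we get
\begin{equation}\label{MN}
\widehat W_{1+|I|}(z,z_I)=\Tr\bigl(M(z)N_I(x)\bigr),\qquad x=x(z),
\end{equation}
which also holds for $I=\emptyset$.

\begin{prop}[Loop equations, cf.\ \cite{BE,BBE}]\label{PropLoop}
For $n\geq1$ and $I=\{1,\dots,n-1\}$,
\begin{gather}
\widehat W_n(z,z_I)+\widehat W_n(\bar z,z_I)=\frac{\delta_{n,2}}{(x-x_1)^2},\label{lin}\\
\widehat W_{n+1}(z,\bar z,z_I)+\sum_{J\sqcup J'=I}\widehat W_{1+|J|}(z,z_J)\,\widehat W_{1+|J'|}(\bar z,z_{J'})=P_I(x),\label{quad}
\end{gather}
where
\[
P_I=\frac12\sum_{J\sqcup J'=I}\bigl(\Tr N_J\Tr N_{J'}-\Tr(N_JN_{J'})\bigr).
\]
For $\ell\ge-1$ and generic $z_I$, the coefficient $P_{I,\ell}$ of $\hbar^\ell$ in $P_I$ is holomorphic at the points of $\Br$, and is $O(c(x))$ at the points of $\Po$.
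\end{prop}

\subsection{Proof of the topological type property}\label{SecProof}

We expand in all powers of $\hbar$:
\[
\widehat W_n\,dx_1\cdots dx_n=\sum_{k\ge-1}\hbar^k\,\Omega_{n,k}(z_1,\dots,z_n).
\]
The matrix $M^{(0)}$ is the eigenprojector of $\DD^{(0)}$ for the eigenvalue $y$. Together with \eqref{cyc} and \eqref{Berg}, this gives
\[
\Omega_{1,-1}=y\,dx,\qquad\Omega_{n,-1}=0\quad(n\ge2),\qquad\Omega_{2,0}=B .
\]
For $k\geq 0$ and $|I|=n-1$, set
\[
Q_{n,k}(z;z_I)=\Omega_{n+1,k-1}(z,\bar z,z_I)
+\sum_{\substack{k_1+k_2=k-1,\ k_1,k_2\ge0\\J\sqcup J'=I}}
\Omega_{1+|J|,k_1}(z,z_J)\,\Omega_{1+|J'|,k_2}(\bar z,z_{J'}).
\]
Only powers of $\hbar$ lower than $k$ enter $Q_{n,k}$, and $Q_{n,0}=0$.

\begin{thm}\label{Rec}
Let $k\ge0$, $n\geq1$ and $(n,k)\ne(2,0)$. Then $\Omega_{n,k}$ is holomorphic on $(\mathbb P^1\setminus\Br)^n$, and
\begin{equation}\label{rec}
\Omega_{n,k}(z_0,z_I)=\sum_{r\in\Br}\Res_{z=r}\KK(z_0,z)\,Q_{n,k}(z;z_I).
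\end{equation}
\end{thm}

\begin{proof}
We use induction on $k$, for all $n$ at once. Fix a generic $z_I$ and write $\Omega(z)=\Omega_{n,k}(z,z_I)$. By \eqref{lin} we have $\Omega(\bar z)=-\Omega(z)$. In the coefficient of $\hbar^{k-1}$ of \eqref{quad}, the two terms containing $\Omega_{1,-1}$ therefore add up to $-2y\,dx\,\Omega(z)$. The other terms form $Q_{n,k}$. Leaving the factor $\prod_{i\in I}dx_i$ implicit in the last term, we obtain
\begin{equation}\label{solve}
\Omega(z)=\frac{Q_{n,k}(z;z_I)}{2y\,dx}-P_{I,k-1}(x)\,\frac{dx}{2y}.
\end{equation}
By \eqref{MN} and Proposition \ref{PropM}, the poles of $\Omega$ lie in $\Br$, in $\Po$, or at the points $z_i,\bar z_i$. We rule out the last two kinds.

\emph{The points $z_i$ and $\bar z_i$.} The pole of $\Omega_{n,k}$ along $z=z_i$ is at most simple. For $n\ge3$ this holds because $x-x_i$ occurs at most once in each denominator of \eqref{cyc}. For $n=2$ it holds because $k\ge1$ and the numerator equals $\Tr M^2=1$ on the diagonal. A function symmetric in $z$ and $z_i$ cannot have a simple pole along $z=z_i$. So $\Omega$ is regular at $z_i$, and also at $\bar z_i$ since $\Omega(\bar z)=-\Omega(z)$.

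\emph{The points of $\Po$.} By the induction hypothesis, every term of $Q_{n,k}$ is holomorphic there, except possibly the term $B(z,\bar z)$ of $Q_{1,1}$. Also $P_{I,k-1}=O(c)$. By (C2), both terms of \eqref{solve} are holomorphic at these points.

Thus $\Omega$ has poles only on $\Br$. By symmetry the same holds in each variable, so the polar divisor of the rational form $\Omega_{n,k}$ lies in $\bigcup_i\{z_i\in\Br\}$. This is the first claim.

The residue theorem now gives
\[
\Omega(z_0)=\sum_{r\in\Br}\Res_{z=r}\frac{dz_0}{z_0-z}\,\Omega(z)
=\frac12\sum_{r\in\Br}\Res_{z=r}\Bigl(\frac{dz_0}{z_0-z}-\frac{dz_0}{z_0-\bar z}\Bigr)\Omega(z),
\]
where the second equality comes from the change of variable $z\mapsto\bar z$. Insert \eqref{solve}. Its last term is holomorphic on $\Br$ by (C1) and Proposition \ref{PropLoop}, so it contributes nothing. Its first term gives \eqref{rec}.
\end{proof}

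\begin{proof}[Proof of Theorem \ref{Main} (i) and (ii)]
Call $g=(k+2-n)/2\in\frac12\mathbb Z$ the genus of $\Omega_{n,k}$. We claim that
\begin{equation}\label{claim}
\Omega_{n,k}=\begin{cases}\omega_n^{(g)}&\text{if }g\in\mathbb Z_{\ge0},\\0&\text{otherwise.}\end{cases}
\end{equation}
This is true for $k=-1$ and for $(n,k)=(2,0)$. Take any other pair $(n,k)$, and assume the claim for lower powers of $\hbar$. The first term of $Q_{n,k}$ has genus $g-1$, and in each product the two genera add up to $g$. If $g\notin\mathbb Z_{\ge0}$, every term has a factor whose genus is not in $\mathbb Z_{\ge0}$. Then $Q_{n,k}=0$, and $\Omega_{n,k}=0$ by \eqref{rec}. If $g\in\mathbb Z_{\ge0}$, the surviving terms of $Q_{n,k}$ are those of the bracket in \eqref{TR}, since the condition $k_1,k_2\ge0$ excludes exactly $\omega_1^{(0)}$. Then $\Omega_{n,k}=\omega^{(g)}_n$ by \eqref{rec}.

Formula \eqref{claim} contains the parity property, the leading order property and part (ii). The pole property follows from Theorem \ref{Rec} and the values of $\Omega_{1,-1}$ and $\Omega_{2,0}$, because the two points above $x=b$ lie outside $\Br\cup\Po$.
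\end{proof}

\section{Outlooks}

The Painlev\'e equation does not appear in Section \ref{SecProof}. That section uses only (C1), (C2) and Propositions \ref{PropM} and \ref{PropLoop}, and it applies to any traceless rank two system with a rational spectral curve for which they hold. Two questions remain outside the scope of this article.
\begin{itemize}
\item In higher rank, the loop equations of \cite{BEM2} can also be expanded in all powers of $\hbar$. It would be worth checking whether the parity and leading order arguments of \cite{BEM1} can be removed in the same way.
\item On a curve of positive genus, the Cauchy formula determines $\Omega_{n,k}$ only up to holomorphic forms. Our argument would then need information on the periods.
\end{itemize}

\appendix

\section{Proof of the pole structure of the projector}\label{AppPole}

We prove Proposition \ref{PropM}. Let $S=2M-\mathrm{Id}$. By \eqref{M} we have $\hbar\,\partial_tS=[\RR,S]$ and $S^2=\mathrm{Id}$. The leading order of \eqref{Lax} is $\DD^{(0)}\Psi^{(0)}=\Psi^{(0)}\diag(y,-y)$, so $S^{(0)}=\DD^{(0)}/y=\RR^{(0)}/s$ by \eqref{DR}. At order $\hbar^k$ with $k\ge1$, the two equations for $S$ read
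\begin{align*}
\RR^{(0)}S^{(k)}-S^{(k)}\RR^{(0)}&=\partial_tS^{(k-1)}-\sum_{j=1}^k[\RR^{(j)},S^{(k-j)}],\\
\RR^{(0)}S^{(k)}+S^{(k)}\RR^{(0)}&=-s\sum_{j=1}^{k-1}S^{(j)}S^{(k-j)} .
\end{align*}
Adding them and using $(\RR^{(0)})^2=s^2\,\mathrm{Id}$, we get
\begin{equation}\label{Sk}
S^{(k)}=\frac{\RR^{(0)}}{2s^2}\Bigl(\partial_tS^{(k-1)}-\sum_{j=1}^k[\RR^{(j)},S^{(k-j)}]-s\sum_{j=1}^{k-1}S^{(j)}S^{(k-j)}\Bigr).
\end{equation}
Let $\mathcal O$ be the ring of polynomials in $x$ and $s^{-2}$ with coefficients holomorphic in $t$. It contains $s^2$ and the entries of all $\RR^{(j)}$, and $s\,\mathcal O$ is stable under $\partial_t$ at fixed $x$. By \eqref{Sk} and induction, all entries of $S^{(k)}$ lie in $s\,\mathcal O$. They are therefore rational in $z$, odd under $z\mapsto\bar z$, and singular only where $s=0$ or $x=\infty$. This proves the first two assertions.

Finally, put $s_i=s(z_i)$. The trace of $\RR^{(0)}(x_1)\RR^{(0)}(x_2)$ is $\frac12(x_1+q_0)(x_2+q_0)-2\gamma^2$ for JM and $s_1^2+s_2^2$ for HTW. Hence
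\[
\Tr\bigl(M^{(0)}_1M^{(0)}_2\bigr)=\frac12+\frac{\Tr\bigl(\RR^{(0)}(x_1)\RR^{(0)}(x_2)\bigr)}{4s_1s_2}
=\begin{cases}
\dfrac{(z_1z_2-1)^2}{(z_1^2-1)(z_2^2-1)}&\text{(JM)},\\[1em]
\dfrac{(z_1+z_2)^2}{4z_1z_2}&\text{(HTW)}.
\end{cases}
\]
In both cases this equals $(x_1-x_2)^2/\bigl((z_1-z_2)^2x'(z_1)x'(z_2)\bigr)$, which is \eqref{Berg}. \qed

\section{Proof of the loop equations}\label{AppLoop}

We prove Proposition \ref{PropLoop}. Write $M=M(z)$ and $\bar M=M(\bar z)=\mathrm{Id}-M$.

\subsection{The linear equation}
By \eqref{MN}, the left side of \eqref{lin} is $\Tr N_I(x)$. This is $0$ for $n=1$ and $(x-x_1)^{-2}$ for $n=2$. For $m=|I|\ge2$, the ordering $(i_1,\dots,i_m)$ contributes
\[
-\frac{\Tr(M_{i_1}\cdots M_{i_m})}{(x_{i_1}-x_{i_2})\cdots(x_{i_m}-x_{i_1})}
\Bigl(\frac1{x-x_{i_1}}-\frac1{x-x_{i_m}}\Bigr).
\]
The first factor is invariant under the $m$ rotations of the ordering, and the second factor sums to zero over them.

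\subsection{The quadratic equation}
Let $C_\emptyset(x,x')=\mathrm{Id}/(x-x')$ and, for $J\ne\emptyset$,
\[
C_J(x,x')=\sum_{(j_1,\dots,j_m)}\frac{M_{j_1}\cdots M_{j_m}}{(x-x_{j_1})(x_{j_1}-x_{j_2})\cdots(x_{j_m}-x')},
\]
summed over the orderings of $J$. Put $x'=x(z')$ and $M'=M(z')$. Cutting each cycle of \eqref{cyc} at $z$ and $z'$, and using that $M$ and $M'$ are projectors, we get
\[
\widehat W_{n+1}(z,z',z_I)=-\sum_{J\sqcup J'=I}\Tr\bigl(MC_J(x,x')M'\cdot M'C_{J'}(x',x)M\bigr).
\]
As $z'\to\bar z$, we have for every $J$, order by order in $\hbar$,
\[
MC_J(x,x')M'\to-MN_J\bar M,\qquad M'C_{J}(x',x)M\to-\bar MN_{J}M .
\]
For $J\ne\emptyset$ this is the definition of $N_J$. For $J=\emptyset$ it follows from $M\bar M=\bar MM=0$ and from the expansion $M'=\bar M+(x'-x)[N_\emptyset,\bar M]+O((x'-x)^2)$ given by \eqref{M}. So the left side of \eqref{quad} is
\[
\sum_{J\sqcup J'=I}\Bigl(\Tr(MN_J)\Tr(\bar MN_{J'})-\Tr(MN_J\bar MN_{J'})\Bigr).
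\]
In a basis where $M=\diag(1,0)$, the summand is $(N_J)_{11}(N_{J'})_{22}-(N_J)_{12}(N_{J'})_{21}$. Its average under $J\leftrightarrow J'$ is $\frac12\bigl(\Tr N_J\Tr N_{J'}-\Tr(N_JN_{J'})\bigr)$. This proves \eqref{quad}.

\subsection{Behavior of $P_I$}
For generic $z_I$, every $N_J(x(z))$ is holomorphic on $\Br$, and so is $P_I$. By \eqref{detD},
\[
P_\emptyset=\hbar^{-2}\det\DD=-\hbar^{-2}\bigl(y^2+c(x)(\sigma-\sigma_0)\bigr),
\]
so $P_{\emptyset,\ell}=-\sigma_{\ell+2}\,c(x)$ for $\ell\ge-1$. Now let $I\ne\emptyset$. At $x=\infty$ we have $N_\emptyset=O(x^2c)$, and $N_J=O(x^{-2})$ for $J\ne\emptyset$. At $x=0$ in the HTW case we have $N_\emptyset=O(c)$, and $N_J=O(1)$ for $J\ne\emptyset$. Each term of $P_I$ contains $N_\emptyset$ at most once, so it is $O(c)$ at every point of $\Po$. \qed

\section{Tau-function and symplectic invariants}\label{AppTau}

We prove Theorem \ref{Main} (iii) by the route of \cite{BBE,IM}. All $t$-derivatives are taken at fixed $x$. We use the following general property of the topological recursion.

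\begin{thm}[{Variation formula, \cite[Theorem 5.1]{EO}}]\label{Var}
Consider a family of rational spectral curves, holomorphic in $t$. Assume that the zeros of $dx$ are simple and have distinct images under $x$, and that $y$ is regular with $dy\neq0$ at these points. Suppose that
\[
\dot y\,dx(z)=\int_{w\in\Gamma}f(w)B(z,w),
\]
where $\Gamma$ is a contour avoiding the ramification points of $x$, and $f$ is holomorphic near $\Gamma$. Then $\dot F^{(g)}=\int_\Gamma f\,\omega_1^{(g)}$ for all $g\ge1$.
\end{thm}

This formula is stated with our sign conventions in \cite[Section 2.5]{IKT}. That reference also asks that $(\dot y\,dx)/(dx\,dy)$ be regular at a double pole of $x$, which holds for the HTW curve.

From \eqref{detD}, \eqref{lead} and $\dot\sigma_0=p_0/2$, we find $2y\dot y=c(x)(x-b)\,\partial_x(s^2)$ in both cases. Hence $\dot y\,dx=ds$, and the residue theorem gives
\[
\dot y\,dx(z)=ds(z)=-\sum_{\alpha\in\Po}\Res_{w=\alpha}s(w)B(z,w).
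\]
Also $\dot\Phi-s$ does not depend on $z$. So in \eqref{Phi}, $\nu_\alpha$ is independent of $t$ and $\dot V_\alpha$ is the polar part of $s$ at $\alpha$. For $g\ge1$ the form $\omega_1^{(g)}$ is holomorphic on $\Po$, and Theorem \ref{Var} yields
\begin{equation}\label{dF}
\dot F^{(g)}=-\sum_{\alpha\in\Po}\Res_\alpha\dot V_\alpha\,\omega_1^{(g)} .
\end{equation}
This also holds for $g=0$. Indeed, the residues of the rational form $\dot\Phi\,y\,dx$ add up to zero, which by \eqref{Phi} means
\[
\sum_\alpha\Bigl(\Res_\alpha V_\alpha\,d\dot h_\alpha+\nu_\alpha\dot\mu_\alpha\Bigr)=\sum_\alpha\Res_\alpha\dot V_\alpha\,dh_\alpha .
\]
Since $F^{(0)}=-\frac12\sum_\alpha(\Res_\alpha V_\alpha\,dh_\alpha+\nu_\alpha\mu_\alpha)$, we get $\dot F^{(0)}=-\sum_\alpha\Res_\alpha\dot V_\alpha\,dh_\alpha$, which is \eqref{dF}. Summing over $g$ and using Theorem \ref{Main} (ii), we obtain
\begin{equation}\label{JMU}
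\sum_{g\ge0}\hbar^{2g}\dot F^{(g)}=-\sum_{\alpha\in\Po}\Res_\alpha\dot V_\alpha\,\hbar W_1\,dx .
\end{equation}

Only the poles of $x$ contribute. At these points $\omega_2^{(g)}(z,\bar z)$ has at most a double pole, so $\widehat W_2(z,\bar z)=O(x^{-2})$ at each order in $\hbar$. The loop equations for $n=1$ then give
\[
(\hbar W_1)^2=-\det\DD+O(x^{-2}),
\]
and it remains to take the square root of \eqref{detD}.

\emph{JM case.} With the upper sign at $z=\infty$ and the lower sign at $z=0$,
\[
\dot V_\alpha=\pm\frac x2,\qquad
\hbar W_1=\pm\Bigl(x^2+\frac t2-\frac\theta x+\frac\sigma{x^2}+O(x^{-3})\Bigr).
\]
The form $dx/x$ has residue $-1$ at both points, so \eqref{JMU} equals $\sigma$.

\emph{HTW case.} At $z=\infty$, with the branch $\sqrt{x/2}\sim q_0z$,
\[
\dot V_\infty=-\sqrt{\frac x2},\qquad
\hbar W_1=\sqrt{\frac x2}\,\Bigl(1-\frac t{2x}-\frac{\sigma+t^2/8}{x^2}+O(x^{-3})\Bigr).
\]
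The form $dx/x$ has residue $-2$, so \eqref{JMU} equals $\sigma+t^2/8$. This proves \eqref{tau} in both cases. \qed

\begin{rem}
As a check on the signs, Definition \ref{DefF} gives $F^{(1)}=-\frac1{24}\ln\bigl(1+\theta/(4q_0^3)\bigr)$ up to a constant for both curves. Its derivative is $-\theta q_0/\bigl(8(4q_0^3+\theta)^2\bigr)$, which is $\sigma_2$.
\end{rem}

\section{The integration constants}\label{AppConst}

We prove Theorem \ref{Const}. For $g\ge2$, the invariant $F^{(g)}$ depends only on the involution $z\mapsto\bar z$ and on the form \eqref{ydx}. This form is linear in $(\theta,\lambda)$, where $\lambda=\gamma^3$ for JM and $\lambda=q_0^3$ for HTW. By Definitions \ref{DefTR} and \ref{DefF}, $F^{(g)}$ is then a rational function $f_g(\theta,\lambda)$, homogeneous of degree $2-2g$. It is regular wherever the zeros of \eqref{ydx} on $\Br$ are exactly double, and in particular at $(0,1)$. Therefore
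\[
F^{(g)}=\lambda^{2-2g}f_g(\theta/\lambda,1)\to0\qquad\text{as }\lambda\to\infty .
\]
This limit corresponds to $q_0\to0$ for JM and to $q_0\to\infty$ for HTW.

The difference $F^{(g)}_{\rm JM}-F^{(g)}_{\rm HTW}$ is rational in $\gamma$, and it is constant by Theorem \ref{Main} (iii). Let $\gamma\to0$, so that $q_0\to\infty$. Then $F^{(g)}_{\rm HTW}\to0$, while the JM form \eqref{ydx} tends to $\frac\theta2(z-z^{-1})^2dz/z$, whose zeros on $\Br$ are still double. This is the form $y\,dx$ of the Weber curve $y^2=x^2/4-\theta$. Its invariants are known to be $B_{2g}/\bigl(2g(2g-2)\theta^{2g-2}\bigr)$ for $g\geq 2$ \cite[Section 4]{IKT}, which gives the stated value. \qed

\begin{thebibliography}{99}

\bibitem{BBKN} R.~Belliard, V.~Bouchard, R.~Kramer, T.~Nelson, \emph{Highest weight vectors, shifted topological recursion and quantum curves}, arXiv:2412.09120.

\bibitem{BEM1} R.~Belliard, B.~Eynard, O.~Marchal, \emph{Integrable differential systems of topological type and reconstruction by the topological recursion}, Ann. Henri Poincar\'e \textbf{18} (2017), arXiv:1610.00496.

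\bibitem{BEM2} R.~Belliard, B.~Eynard, O.~Marchal, \emph{Loop equations from differential systems}, arXiv:1602.01715.

\bibitem{BBE} M.~Berg\`ere, G.~Borot, B.~Eynard, \emph{Rational differential systems, loop equations, and application to the $q$-th reductions of KP}, Ann. Henri Poincar\'e \textbf{16} (2015), arXiv:1312.4237.

\bibitem{BE} M.~Berg\`ere, B.~Eynard, \emph{Determinantal formulae and loop equations}, arXiv:0901.3273.

\bibitem{BoE} G.~Borot, B.~Eynard, \emph{Tracy-Widom GUE law and symplectic invariants}, arXiv:1011.1418.

\bibitem{BEO} G.~Borot, B.~Eynard, N.~Orantin, \emph{Abstract loop equations, topological recursion, and applications}, arXiv:1303.5808.

\bibitem{BG} G.~Borot, A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. \textbf{317} (2013), arXiv:1107.1167.

\bibitem{CE} L.~Chekhov, B.~Eynard, \emph{Matrix eigenvalue model: Feynman graph technique for all genera}, JHEP \textbf{12} (2006) 026.

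\bibitem{EO} B.~Eynard, N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem{HTW} J.~Harnad, C.~A.~Tracy, H.~Widom, \emph{Hamiltonian structure of equations appearing in random matrices}, in: Low-Dimensional Topology and Quantum Field Theory, Plenum, 1993.

\bibitem{IKT} K.~Iwaki, T.~Koike, Y.~Takei, \emph{Voros coefficients for the hypergeometric differential equations and Eynard-Orantin's topological recursion, Part I: For the Weber equation}, Ann. Henri Poincar\'e \textbf{24} (2023), arXiv:1805.10945.

\bibitem{IM} K.~Iwaki, O.~Marchal, \emph{Painlev\'e 2 equation with arbitrary monodromy parameter, topological recursion and determinantal formulas}, Ann. Henri Poincar\'e \textbf{18} (2017), arXiv:1411.0875.

\bibitem{IMS} K.~Iwaki, O.~Marchal, A.~Saenz, \emph{Painlev\'e equations, topological type property and reconstruction by the topological recursion}, J. Geom. Phys. \textbf{124} (2018), arXiv:1601.02517.

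\bibitem{JM} M.~Jimbo, T.~Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II}, Physica D \textbf{2} (1981), 407--448.

\bibitem{MO} O.~Marchal, N.~Orantin, \emph{Isomonodromic deformations of a rational differential system and reconstruction with the topological recursion: the $\mathfrak{sl}_2$ case}, J. Math. Phys. \textbf{61} (2020), arXiv:1901.04344.

\end{thebibliography}

\end{document}
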